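\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dt}{\mathrm{det}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\title[Homology stability without many units]{Homology stability for the special linear group of a ring without many units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a commutative ring of finite stable rank. We prove that
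$H_d(\SL_n(A),\SL_{n-1}(A);\Z)=0$ for $d<n-\sr(A)-\lfloor n/N\rfloor$, where $N\le\infty$ is the least order of the image of $A^\times$ in a residue field of the subring generated by $A^\times$. For every local ring whose residue field has $q=p^r\ge3$ elements we find the exact range: the least $n$ for which this group is non-zero in some degree $d\le n-e$ is $(q-1)pi$ if $e=2i$, and $(q-1)(pi+1)$ if $e=2i+1$.
\end{abstract}

\maketitle

\section{Introduction}

For a commutative ring $A$, let $f_{t,d}:H_d(\SL_t(A),\Z)\to H_d(\SL_{t+1}(A),\Z)$ be the stabilization map. To decide when these maps are bijective is to decide when the groups
\[
H_d(\SL_n,\SL_{n-1}):=H_d(\SL_n(A),\SL_{n-1}(A);\Z)
\]
vanish. If the stable rank $\sr(A)$ is finite, van der Kallen's work \cite{vdK} gives vanishing for $d$ up to about $n/2$.

For the general linear groups of an infinite field, Suslin \cite{Su} obtained the range $d<n$, and Sah \cite{Sah} conjectured the same range for the special linear groups. Hutchinson and Tao \cite{HT} proved the conjecture for fields of characteristic zero, and they described the kernel of $f_{n,n}$ and the cokernel of $f_{n-1,n}$ by means of Milnor--Witt $K$-theory. Schlichting \cite{Sch} extended their theorem to local rings with infinite residue field. He also proved vanishing for $d\le n-\sr(A)$ when $A$ has \emph{many units}, that is, contains arbitrarily long sequences all of whose non-empty subsums are units.

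A ring with a finite residue field does not have many units. For certain such rings, ranges of slope one are known for the \emph{general} linear groups: see \cite{SW,GKRW} for finite fields other than $\F_2$, and \cite{BMS} for Euclidean domains with $2$ inverted in the coefficients. The special linear groups behave differently. Indeed, the computations of Bendel, Nakano and Pillen \cite{BNP} contain a non-zero class in $H^{p-2}(\SL_{p-1}(\F_p),\F_p)$. We know of no integral range better than van der Kallen's that applies to such rings in general.

This paper removes the hypothesis of many units. Let $A_0$ be the subring of $A$ generated by $A^\times$. Let $N(A)\in\{1,2,\dots,\infty\}$ be the least order of the image of $A^\times$ in a quotient of $A_0$ by a maximal ideal. Thus $N(A)=\infty$ if $A$ has many units, and $N(A)=q-1$ if $A$ is local with residue field of order $q$. Given a prime $p$, put
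\[
\kappa(2i)=pi,\qquad \kappa(2i+1)=pi+1 .
\]

\begin{thm}\label{thm:main}
Let $A$ be a commutative ring, let $N=N(A)$ and let $n\ge2$.
\begin{enumerate}
\item If $\sr(A)<\infty$, then $H_d(\SL_n,\SL_{n-1})=0$ for $d<n-\sr(A)-\lfloor n/N\rfloor$.
\item If $A$ is local, then $H_d(\SL_n,\SL_{n-1})=0$ for $d<n-\lfloor n/N\rfloor$.
\end{enumerate}
Suppose that $A$ is local with residue field of order $q=p^r\ge3$, and let $e\ge1$.
\begin{enumerate}
\item[(3)] If $n<(q-1)\kappa(e)$, then $H_d(\SL_n,\SL_{n-1})=0$ for $d\le n-e$.
\item[(4)] If $n=(q-1)\kappa(e)$, then $f_{n-1,n-e}$ is not surjective and $f_{n,n-e}$ is not injective.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) are Corollary \ref{cor:general}. Part (3) is Corollary \ref{cor:vanish}, and part (4) is Corollary \ref{cor:sharp}.
\end{proof}

For $N=\infty$, part (2) is the stability theorem of Hutchinson--Tao and Schlichting. Part (1) gives, for example, slope $3/4$ for $\Z[1/6]$, and slope $1-1/(q-1)$ for polynomial rings over $\F_q$ or over a local ring with residue field $\F_q$. Parts (3) and (4) hold for each individual local ring, such as $\Z_{(p)}$, $\Z_p$, $\Z/p^k$ or $\F_q[[x,y]]$. They show that its stability range depends only on $q$, that Sah's range first fails in rank $q-1$, and that the slope is exactly $1-2/(p(q-1))$. When $p=2$ we have $\kappa(e)=e$, so (2) is already exact.

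The proofs in \cite{HT,Sch} split the homology of an affine group into a multiplicative part, which is the homology of the linear group, and an additive part, which is discarded. Without many units this cannot be done in all degrees. We show instead that, in the degrees that matter, the error is annihilated by a power of one explicit ideal $J$ of $\Z[A^\times]$, the one that records the additive relations among units (Theorem \ref{thm:torsion}). For this we attach extra cells to complexes of partial bases, in the spirit of the augmented frames of Church and Putman \cite{CP}. Parts (1) and (2) follow by looking at the action of the centre.

For a local ring, this leaves only the homology of $\GL_n(A)$ twisted by the reduction of $\dt^{\pm1}$. We study it through the split Steinberg modules of Charney \cite{Ch} and of Galatius, Kupers and Randal-Williams \cite{GKRW}. Their coinvariants form a Hopf algebra. The idea that such a Hopf algebra governs stability is due to Randal-Williams \cite{RW}, and Wang \cite{W} applied it to $\GL_n(\F_2)$. We bound this Hopf algebra in low ranks, and we construct a functional on it whose $p$-th power is zero. The first step gives (3) and the second gives (4).

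We should say what is not proved here. The theorem is empty when $N(A)=1$, in particular for local rings with residue field $\F_2$; for $\F_2$ itself the optimal slope is $2/3$ by \cite{GKRW,W}. We do not know the exact range for non-local rings, and for rings with many units (1) is weaker than Schlichting's bound by one degree. Finally, we do not compare $H_n(\SL_n,\SL_{n-1})$ with Milnor--Witt $K$-theory when the residue field is finite.

\section{Notation and Background Results}

\subsection{Homology with coefficients in the group ring}
Let $\Lambda=\Z[A^\times]$, with basis elements $\an a$. Let $J_\pm$ be the kernel of the ring homomorphism $\Lambda\to A$, $\an a\mapsto a^{\pm1}$, and let $J=J_+J_-$. Thus $\Lambda/J_\pm\cong A_0$. A complex is \emph{$c$-connective} if its homology vanishes in degrees $<c$.

Write $G_n=\GL_n(A)$. For $G\subset G_n$ and a complex $M$ of $G$-modules, let $C(G;M)$ be the complex of $\Lambda$-modules computing $H_*(G;M\otimes\Lambda)$, where $g$ acts on $\Lambda$ by $\an{\det g}$. Put $R(n)=C(G_n;\Z)$. Then $R(0)=\Lambda$, and for $n\ge1$ Shapiro's lemma shows that $R(n)$ computes $H_*(\SL_n(A),\Z)$. Let $\tilde R(n)$ be the cone of $R(n-1)\to R(n)$, with $\tilde R(0)=\Lambda$. The action of the scalar matrices shows that
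\begin{equation}\label{eq:centre}
\an a^n-1\ \text{ annihilates }\ H_*(R(n))\quad\text{for all }a\in A^\times .
\end{equation}

Let $V=W\oplus K$ with $W=A^w$ and $K=A^m$. Let $G_{w,m}=G(V,K)$ be the group of automorphisms of $V$ that preserve $K$ and induce the identity on $V/K$. Let $G^*_{w,m}$ be its transpose, which is the pointwise stabilizer of $W$. Both groups retract onto $G_m$. Hence the cone of $C(G_{w,m-1};\Z)\to C(G_{w,m};\Z)$ splits as $\tilde R(m)\oplus\tilde P(w,m)$, and in the same way we define $\tilde P^*(w,m)$. We put $\tilde P(w,0)=\tilde P^*(w,0)=0$. The automorphism $g\mapsto{}^tg^{-1}$ preserves $R(n)$, interchanges $\tilde P$ and $\tilde P^*$, and replaces $\an a$ by $\an{a^{-1}}$. We call it \emph{duality}. It preserves $J$.

\subsection{Complexes of partial bases}
A \emph{partial basis} is a basis of a free direct summand, and a \emph{line} is a free direct summand of rank one. From now on $A$ has finite stable rank, and
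\[
s=1\ \text{ if $A$ is local},\qquad s=\sr(A)+1\ \text{ otherwise}.
\]
We use the following facts, in which $v$ is a partial basis of $K=A^m$ with $j$ elements.
\begin{enumerate}
\item[(T)] If $j\le m-s+1$, then $G_m$ is transitive on ordered partial bases of length $j$.
\item[(C1)] The simplicial complex of sets $\sigma\subset K$ such that $\sigma\sqcup v$ is a partial basis is $(m-j-s-1)$-acyclic.
\item[(C2)] The simplicial complex of sets $\sigma\subset K+e_{m+1}$ such that $\sigma\sqcup v$ is a partial basis of $A^{m+1}$ is $(m-j-s)$-acyclic.
\end{enumerate}
In general, (T) is \cite[Lemma 2.1]{NS}. Van der Kallen \cite[Theorem 2.6]{vdK} proves that the ordered versions of both complexes are $(m-j-\sr(A)-1)$-connected (see also \cite[Theorem 2.4]{MvdK}), and the unordered versions are retracts of these. If $A$ is local, (T) is clear. The two complexes are then independence complexes of matroids of ranks $m-j$ and $m-j+1$, and such a complex has reduced homology only in its top dimension \cite{Bj}.

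Suppose $w\ge1$. Let $\epsilon_1,\dots,\epsilon_w$ be the standard basis of $W$, and call the sets $\epsilon_i+K$ the \emph{fibres}. A \emph{$j$-cell} is a partial basis of $V$ with $w+j$ elements that lies in the union of the fibres and meets each of them. We regard it as a product of $w$ simplices. For $w=0$, a \emph{$j$-cell} is a set of $j\ge0$ lines spanned by the members of a partial basis.

Let $\cB(w,m)$ be the complex with the oriented $j$-cells in degree $j$. Its differential is the simplicial boundary, with the terms that miss a fibre omitted. An \emph{edge} is a two-element subset $\tau$ of a cell, lying in a single fibre if $w\ge1$. Let $\cL_\tau$ be the quotient of $\cB(w,m)$ spanned by the cells that contain $\tau$.

\begin{lem}\label{lem:conn}
In degrees $\le m-s$, the complexes $\cL_\tau$ and $\cB(0,m)$ have no homology, and for $w\ge1$ the augmentation $\cB(w,m)\to\Z$ is a homology isomorphism.
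\end{lem}

\begin{proof}
Let $w=0$. Choosing a generator of each line makes $\cB(0,m)$ and $\cL_\tau$ retracts of the shifted augmented chain complexes of (C1), with $j=0$ and $j=2$. For $w=1$, use (C2) with $j=0$ and (C1) with $j=1$.

For $w>1$ we show by induction that, if $v$ is a partial basis of $K$ with $j$ elements, then the cells $\sigma$ with $\sigma\sqcup v$ a partial basis form an $(m-j-s)$-acyclic complex. Write $\sigma=\sigma_1\times\sigma'$, with $\sigma_1$ in the first fibre. Projection to $\sigma_1$ is a surjective chain map onto the complex for $w=1$. Filter its kernel by $i=\dim\sigma_1$. The quotients are sums of reduced complexes of the same kind for $w-1$ fibres, shifted by $i$, in which $v$ has been enlarged by $i$ difference vectors of $\sigma_1$. They have no homology in degrees $\le m-j-s$. The same argument, with $\tau\subset\sigma_1$, applies to $\cL_\tau$.
\end{proof}

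\subsection{Maps of posets}
A poset is \emph{$d$-spherical} if it has dimension $\le d$ and reduced homology only in degree $d$. We write $\tilde H$ for that homology group. The next lemma is a form of \cite[Theorem 9.1]{Q}.

\begin{lem}\label{lem:poset}
Let $f:X\to Y$ be a map of posets of dimension $\le d$. Suppose that for each $y\in Y$ the posets $f^{-1}(Y_{\le y})$ and $Y_{>y}$ are spherical, of dimensions with sum $d-1$. Then $X$ is $d$-spherical if and only if $Y$ is. In that case $\tilde H(X)\to\tilde H(Y)$ is surjective, and its kernel has a natural finite filtration with quotients $\bigoplus_y\tilde H(f^{-1}(Y_{\le y}))\otimes\tilde H(Y_{>y})$, the sum being over the $y$ of a fixed height.
\end{lem}

\begin{proof}
Up to a shift, the cone of $C_*(X)\to C_*(Y)$ is equivalent to the total complex of $\bigoplus_{y_0<\dots<y_a}\tilde C_*(f^{-1}(Y_{\le y_0}))$. Filtering by the height of $y_0$ shows that the cone has homology only in degree $d+1$, with the stated filtration.
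\end{proof}

\section{$J$-torsion modules}

Call a $\Lambda$-module \emph{$J$-torsion} if some power of $J$ annihilates it. This property passes to submodules, quotients, extensions, Tor groups and group homology. A bounded below complex is \emph{$c$-connective mod $J$} if its homology in degrees $<c$ is $J$-torsion. By the K\"unneth spectral sequence, these connectivities add under $\otimes^L_\Lambda$.

If we index the basis of $\cL_\tau$ by the sets $\sigma\setminus\tau$, this complex depends only on the span $F$ of $\tau$. Call it $\cL_F$. Let $Z_F$ be the group of integer combinations of oriented edges spanning $F$ that have zero simplicial boundary. The join of chains is a chain map
\[
\bigoplus_F Z_F\otimes\cL_F\longrightarrow\cB(w,m),
\]
and we let $\cB'(w,m)$ be its cone. By Lemma \ref{lem:conn}, $\cB'$ has the same homology as $\cB$ in degrees $\le m-s$.

Filter $\cB'(w,m)$ by the rank $w+j$ of the span of a generator. The $j$-th quotient is a sum, over the spans $B$ of the $j$-cells, of complexes $\cG(B)[j]$. Here $\cG(B)$ has two terms. In degree $0$ it has the oriented cells that span $B$, and in degree $1$ it has the elements $z\otimes\sigma$ that span $B$. Put
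\[
Q(w,j)=C\big(G_{w,j};\cG(W\oplus A^j)\big).
\]
For $m\ge1$, let $\cX$ be the cone of
\[
C(G_{w,m-1};\cB'(w,m-1))\to C(G_{w,m};\cB'(w,m)),
\]
with its induced filtration $\cX_0\subset\dots\subset\cX_m=\cX$.

\begin{lem}\label{lem:filt}\
\begin{enumerate}
\item We have $\cX_0\simeq\tilde R(m)$. If $w=0$, then $\cX$ is $(m-s+1)$-connective. If $w\ge1$, then $H_d(\cX/\cX_0)$ maps onto $H_d(\tilde P(w,m))$ for $d\le m-s+1$.
\item For $j\ge1$ there is a map
\[
\Big(\big(Q(w,j)\otimes^L_\Lambda\tilde R(m-j)\big)\oplus Y_j\Big)[j]\longrightarrow\cX_j/\cX_{j-1}
\]
with $(m-s+2)$-connective cone, and a spectral sequence of $\Lambda$-modules
\[
H_a\big(G_{w,j};\cG\otimes H_b(\tilde P^*(j,m-j))\big)\Longrightarrow H_{a+b}(Y_j).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $G_{w,m}$ is transitive on $0$-cells, with stabilizer $G_m$. The claim for $w=0$ follows from Lemma \ref{lem:conn}. For $w\ge1$, that lemma shows that $\cX\to\tilde R(m)\oplus\tilde P(w,m)$ has $(m-s+2)$-connective cone. This map carries $\cX_0$ to the first summand by an equivalence.

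(2) By (T), summands $B$ outside the orbit of $W\oplus A^j$ occur only if $j\ge m-s+2$ in rank $m$, or $j\ge m-s+1$ in rank $m-1$. They contribute to $\cX$ in degrees $\ge m-s+2$. The stabilizer of $W\oplus A^j$ in $G_{w,m}$ is an extension of $G_{w,j}$ by $G^*_{j,m-j}$, and the latter group acts trivially on $\cG$. The stabilizer retracts onto $G_{w,j}\times G_{m-j}$. Now apply Shapiro's lemma. The retract gives the first summand, and the Hochschild--Serre spectral sequence describes the complement.
\end{proof}

\begin{lem}\label{lem:H0}
The module $H_0(Q(w,j))$ is annihilated by $J$ if $w,j\ge1$. It is zero if $w=0$ and $j\ge2$.
\end{lem}

\begin{proof}
Let $w,j\ge1$. A $j$-cell has the form $\sigma=[v,v+x]*\sigma'$, with $v$ and $v+x$ in the same fibre. For $c\in A$ and $a\in A^\times$, the cell $[v+cx,v+(c+a)x]*\sigma'$ is the image of $\sigma$ under an element of $G_{w,j}$ of determinant $a$. If $a_1+\dots+a_k=0$ with $a_i\in A^\times$, then the path $v,\ v+a_1x,\ v+(a_1+a_2)x,\dots$ is closed, and so lies in some $Z_F$. Hence $\sum\an{a_i^{-1}}$ annihilates the class of $\sigma\otimes1$. These sums include $\an a+\an{-a}$, so they generate $J_-$.

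Let $w=0$. Any two ordered decompositions of $A^j$ into lines are related by $\SL_j(A)$, so they all give the same class $y$. The triangle formed by the lines through $e_1$, $e_2$ and $e_1+e_2$ gives $y-y+y=0$.
\end{proof}

The next argument is a standard one in homology stability; compare \cite{Pa}.

\begin{lem}\label{lem:lambda}
For $m\ge2$, let $\lambda:\tilde R(m-1)\to\tilde R(m)$ be induced by $g\mapsto1\oplus g$. The image of $\lambda$ in homology is annihilated by $J$.
\end{lem}

\begin{proof}
Let $c_k\in\SL_k(\Z)$ send $e_{i+1}$ to $e_i$ and $e_1$ to $\pm e_k$. It conjugates $1\oplus g$ to $g\oplus1$. Let $\zeta$ be a chain on $G_{m-1}$ whose boundary $\beta$ is a chain on $G_{m-2}$. Conjugation by $c_m$ is a homotopy that moves $\lambda\zeta$ into $BG_{m-1}$. So, modulo boundaries and chains on $G_{m-1}$, the chain $\lambda\zeta$ is, up to sign, the cylinder that this homotopy traces on $\lambda\beta$. The cylinder traced by $c_{m-1}\oplus1$ has the same ends and lies in $BG_{m-1}$.

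Now $c_m(c_{m-1}\oplus1)^{-1}=1_{m-2}\oplus\rho$ with $\rho\in\SL_2(\Z)$. The difference of the two cylinders is therefore the cross product $\pm[\beta]\times[\rho]$, where $[\rho]\in H_1(\SL_2(A),\Z)$. The class $[\rho]$ is a multiple of that of the elementary matrix $E_{12}(1)$. This class is annihilated by $J$, because $x\mapsto[E_{12}(x)]$ is additive and $\mathrm{diag}(a,1)$ conjugates $E_{12}(x)$ to $E_{12}(ax)$. The cross product is $\Lambda$-bilinear, so the lemma follows.
\end{proof}

\begin{thm}\label{thm:torsion}
For all $m$ and $w$, the complex $\tilde R(m)$ is $(m-s+1)$-connective mod $J$, and $\tilde P(w,m)$ and $\tilde P^*(w,m)$ are $(m-s+2)$-connective mod $J$.
\end{thm}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. By induction, each $Y_j[j]$ is $(m-s+2)$-connective mod $J$. By Lemma \ref{lem:H0}, so is $(Q(w,j)\otimes^L_\Lambda\tilde R(m-j))[j]$, unless $(w,j)=(0,1)$. Lemma \ref{lem:filt} and duality give the claims for $\tilde P$ and $\tilde P^*$.

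Let $w=0$ and $d\le m-s$. Since $H_0(\tilde R(1))=0$, we may assume $m\ge2$. As $H_d(\cX)=0$ and $\cX/\cX_1$ is $(m-s+2)$-connective mod $J$, the map
\[
H_d\big(Q(0,1)\otimes^L_\Lambda\tilde R(m-1)\big)\to H_d(\tilde R(m))
\]
has $J$-torsion cokernel. Here $Q(0,1)=R(1)\simeq\Z$. By induction $\tilde R(m-1)$ is $(m-s)$-connective mod $J$, so $H_d(\tilde R(m-1))$ maps to the source with $J$-torsion cokernel. The composite is induced by $\lambda$. Now apply Lemma \ref{lem:lambda}.
\end{proof}

\begin{cor}\label{cor:general}
Let $N=N(A)$ and $n\ge2$. Then $H_d(\SL_n,\SL_{n-1})=0$ for $d\le n-s-\lfloor n/N\rfloor$.
\end{cor}

\begin{proof}
We may assume $N\ge2$, and it suffices to prove the claim after localizing at each maximal ideal $\fn$ of $\Lambda$. If $J\not\subset\fn$, use Theorem \ref{thm:torsion}. Otherwise $\fn$ contains $J_+$ or $J_-$, so the image of $A^\times$ in $\Lambda/\fn$ has order $N'\ge N$. By \eqref{eq:centre}, $R(m)_\fn$ is acyclic for $m\ge1$ unless $N'$ divides $m$.

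Put $c(m)=m-s+1-\lfloor m/N'\rfloor$. We show by induction on $m$ that $\tilde R(m)$, $\tilde P(w,m)$ and $\tilde P^*(w,m)$ are $c(m)$-connective at $\fn$ and at its dual ideal. For $j\ge1$ we have $j+c(m-j)\ge c(m)$, with strict inequality if $N'\mid m$. By Lemma \ref{lem:filt}(2), $\cX/\cX_0$ is therefore $c(m)$-connective, and it is $(c(m)+1)$-connective if $N'\mid m$. By Lemma \ref{lem:filt}(1), this proves the claim for $\tilde P$ and $\tilde P^*$, and also for $\tilde R(m)$ when $N'\mid m$.

If $N'\nmid m$, then $\tilde R(m)_\fn\simeq R(m-1)_\fn[1]$. Since $N'\ge2$, the complex $R(m-1)_\fn$ is either acyclic or equivalent to $\tilde R(m-1)_\fn$. This completes the induction.
\end{proof}

\section{The modules $S(V)$}

\emph{From now on $A$ is local, its residue field $\F$ has order $q=p^r\ge3$, and $N=q-1$.} A bar denotes reduction to $\F$, and $\dt$ denotes the $\F$-valued determinant character. Throughout, $V$ is free of rank $n$, $K$ is a proper summand of rank $m$, and $W=V/K$ has rank $w$.

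\subsection{Definitions}
Let $T(V)$ be the poset of proper non-zero summands of $V$, and let $T(V,K)$ be the poset of proper summands $B$ with $B+K=V$. Let $X(V)$ be the poset of splittings $V=P\oplus Q$ with $P,Q\ne0$, ordered by increasing $P$ and decreasing $Q$. Let $X(V,K)$ be the subposet where $P\subset K$.

The case of $T(V)$ in the next lemma is contained in \cite{Sca}. The filtrations follow the method used for fields in \cite{Ch,GKRW}.

\begin{lem}\label{lem:sph}
The posets $T(V)$ and $X(V)$ are $(n-2)$-spherical, and $T(V,K)$ and $X(V,K)$ are $(m-1)$-spherical. Denote their homology groups by $\St(V)$, $S(V)$, $\St(V,K)$ and $S(V,K)$ respectively.
\begin{enumerate}
\item $\St(V)$ is generated by apartments. $\St(V,K)$ is generated by classes $[\sigma]$, one for each $m$-cell $\sigma$, where $[\sigma]$ is the signed sum of the maximal chains of spans of proper faces of $\sigma$.
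\item $S(V)$ has a natural finite filtration with quotients
\[
\textstyle\bigoplus_K\St(V/K)\otimes S(V,K),
\]
the sum being over the summands $K\ne V$ of a fixed rank.
\item If $m\ge1$, then $S(V,K)$ has a natural finite filtration with quotients
\[
\textstyle\bigoplus_B\St(B,K')\otimes S(K^*,K'^\perp),
\]
the sum being over the summands $B$ of a fixed rank with $B+K=V$ and $K':=B\cap K\ne0$. The top quotient is $\St(V,K)$, and the map to it is induced by $(P,Q)\mapsto Q$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:poset} repeatedly, using induction on the rank. First map the poset of non-empty cells that do not span $V$ to $T(V)$ (for $w=0$) or to $T(V,K)$, by taking spans. The preimage of the summands contained in $B$ is the cell complex of $B$, and the summands above $B$ form $T(V/B)$. By Lemma \ref{lem:conn} the source is spherical, with homology generated by the boundaries of the top cells. This gives (1).

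Next map $X(V,K)$ to the opposite of $T(V,K)$ by $(P,Q)\mapsto Q$. The summands strictly inside $B$ form $T(B,K')$. The map $(P,Q)\mapsto(P,Q\cap K)$ identifies the splittings with $Q\supset B$ with the splittings $K=P\oplus Q'$ such that $P\ne0$ and $Q'\supset K'$. This poset is a cone if $K'=0$. Otherwise it is isomorphic to $X(K^*,K'^\perp)$ by taking annihilators. This gives (3).

Finally, the map $X(V)\to T(V)$, $(P,Q)\mapsto P$, gives (2).
\end{proof}

A maximal chain of $X(V)$, or \emph{chamber}, is a decomposition $V=L_1\oplus\dots\oplus L_n$ into lines. A chamber of $X(V,K)$ is a decomposition $V=L_1\oplus\dots\oplus L_m\oplus Q$ with $K=\bigoplus L_i$. Let $d_i$ merge the $i$-th summand with the next one. A combination of chambers is a cycle if and only if each $d_i$ annihilates it.

\subsection{Coinvariants}
For an $\F[\GL(K)]$-module $Y$, define $\GL(W)$-modules
\[
\Phi_K(Y)=(\St(V,K)\otimes Y)_{G(V,K)},\qquad M^\pm_m(W)=(S(V,K)\otimes\dt_K^{\pm1})_{G(V,K)} .
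\]
Thus $M^\pm_0=\F$. In Lemma \ref{lem:sph}(3), the group $G(V,K)$ is transitive on the $B$ of a fixed rank. The stabilizer of $B$ is an extension of $G(B,K')$ by the group of automorphisms of $K$ that fix $K'$ pointwise. Duality identifies the latter group with $G(K^*,K'^\perp)$ and inverts its determinant. Hence, for $m\ge1$, the module $M_m^\pm(W)$ has a finite filtration whose quotients are quotients of the modules
\begin{equation}\label{eq:rec}
\Phi_{K'}\big(\dt^{\pm1}\otimes M^\mp_{m-m'}(K'^*)\big),\qquad 1\le m'=\mathrm{rank}\,K'\le m .
\end{equation}

Let $G^1$ be the kernel of reduction in $G(V,K)$, and put $\Sigma(V,K)=(\St(V,K)\otimes\F)_{G^1}$. The next lemma adapts to local rings a join decomposition due to Quillen (see \cite[\S3]{GKRW}).

\begin{lem}\label{lem:shear}
Let $L\subset K$ be a line and let $U_L=\Hom(V/L,L)\subset G(V,K)$. Then $\Sigma(V,K)_{U_L}$ is a quotient of $(\bar U_L\otimes_{\F_p}\F)\otimes_\F\Sigma(V/L,K/L)$, equivariantly for the stabilizer of $K$ and $L$.
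\end{lem}

\begin{proof}
Let $T^L\subset T(V,K)$ consist of the $B$ with $L\subset B$ or $\bar L\not\subset\bar B$. Remove from $T^L$ the complements of $L$. The rest deformation retracts onto $T(V/L,K/L)$ by $B\mapsto B+L$, and the link of each complement maps isomorphically onto this poset. Therefore
\[
\tilde H_{m-1}(T^L)\cong I\otimes\St(V/L,K/L),
\]
where $I$ is the group of combinations of complements with coefficient sum zero. The complements form a torsor under $U_L$, so $I_{U_L}\cong U_L$.

We claim that $\tilde H_{m-1}(T^L)\otimes\F$ maps onto $\Sigma(V,K)$. Let $\sigma$ be an $m$-cell, and write a generator of $L$ as $\sum_{v\in\sigma}a_vv$. The $a_v$ sum to zero over each fibre. Replace each non-unit $a_v$ by $0$, and correct one unit coefficient in each fibre, where necessary, to keep the sum zero. The new vector spans a line $L'\subset K$ with $\bar L'=\bar L$, and the span of every proper face of $\sigma$ lies in $T^{L'}$. Some element of $G^1$ carries $L'$ to $L$, and this proves the claim.

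Finally, the elements of $G^1$ that scale $L$ reduce $U_L$ to $\bar U_L$. The stabilizer of $L$ in $G^1$ acts trivially on $\bar U_L$, and it maps onto the corresponding group for $(V/L,K/L)$.
\end{proof}

Let $\Gamma^mE\subset E^{\otimes m}$ denote the symmetric tensors. These are the tensors annihilated by the projection to $\bigwedge^2E$ in each pair of adjacent slots. For a chamber $c$ of $X(V,K)$, choose generators $e_i$ of $\bar L_i$. Let $x_i\in\bar V^*$ satisfy $x_i(e_j)=\delta_{ij}$ and vanish on $\bar Q$. Put
\[
\omega(c)=(e_1\wedge\dots\wedge e_m)\otimes x_1\otimes\dots\otimes x_m .
\]

\begin{lem}\label{lem:omega}
The map $\omega$ sends $S(V,K)\otimes\F$ onto $\det\bar K\otimes\Gamma^m(\bar W^*)$. Moreover $\dim\Phi_K(\dt^{-1})\le\dim\Gamma^m(\bar W^*)$.
\end{lem}

\begin{proof}
If we wedge slots $i$ and $i+1$ of $\omega(c)$, the result depends only on $d_ic$. If we restrict the last slot to $\bar K$, it depends only on $d_mc$. So for a cycle $z=\sum n_cc$, the tensor $\omega(z)$ is symmetric and has all its slots in $\bar W^*$.

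Choose a section $\theta_B:W\to B$ for each summand $B$ with $B+K=V$. For a chamber $c$, let $Q_i=L_{i+1}\oplus\dots\oplus L_m\oplus Q$. Group the terms of $z$ by $(L_1,Q_1)$, and apply the previous paragraph to the resulting cycles in $S(Q_1,K\cap Q_1)$. By induction we may evaluate the $i$-th slot using $\theta_{Q_{i-1}}$. Since $x_i$ vanishes on $Q_i$, we obtain, for $y_i\in\bar W$,
\[
\omega(z)(y_1,\dots,y_m)=\sum_cn_c\bigwedge_{i=1}^m\big(\theta_{Q_{i-1}}y_i-\theta_{Q_i}y_i\big).
\]
The right side depends only on the image of $z$ in $\St(V,K)$.

Choose $z$ with image $[\sigma]$, where $\sigma$ has $m_k+1$ elements in the $k$-th fibre. Order $\sigma$. For $B$ spanned by a face of $\sigma$, let $\theta_B(\epsilon_k)$ be the last element of that face in the $k$-th fibre. Evaluate on $(\epsilon_{k_1},\dots,\epsilon_{k_m})$. A chain of faces contributes only if its $i$-th step removes the last remaining element of the fibre $k_i$. There is exactly one such chain if each $k$ occurs $m_k$ times, and it contributes a generator of $\det\bar K$. Otherwise there is none. So $\omega(z)$ is a non-zero multiple of the standard basis element of $\Gamma^m(\bar W^*)$ indexed by $(m_k)$. This proves surjectivity.

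The group $G(V,K)$ is transitive on the $m$-cells with given $(m_k)$. With Lemma \ref{lem:sph}(1), this gives the inequality.
\end{proof}

\begin{lem}\label{lem:M}
Let $p$ be odd and let $m<(p-1)(q-1-q/p)$.
\begin{enumerate}
\item $M^-_m(W)\cong\Gamma^m(\bar W^*)$.
\item If $m\ge1$, then $M_m^+(W)$ has finite length, and each of its composition factors occurs in $(\bar W^*\otimes_{\F_p}\F)^{\otimes c}$ for some $c$ with $1\le c\le p-2$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts by induction on $m$, using \eqref{eq:rec} and the right exactness of coinvariants.

(2) By induction we must treat $\Phi_{K'}(\dt\otimes\Gamma^{m-m'}\bar K')$. Choose a full flag in $K'$. Let $E_1,\dots,E_{m'}$ be the reductions of its successive quotients, and put $E_{m'+1}=\bar W$. Let $U$ be the group of automorphisms of $W\oplus K'$ that preserve the flag and act trivially on its quotients and on $W$. The group $\bar U_L\otimes_{\F_p}\F$ in Lemma \ref{lem:shear}, for $L$ the line of the flag, is filtered by Frobenius twists of the spaces $\Hom(E_j,E_1)$ with $j>1$. Iterating that lemma, $\Sigma(W\oplus K',K')_U$ has a finite filtration by quotients of the modules
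\[
\bigotimes_{i=1}^{m'}\Hom(E_{\pi(i)},E_i)^{(a_i)},\qquad \pi(i)>i,\quad 0\le a_i<r,
\]
where $(a)$ denotes the $a$-th Frobenius twist. The coefficient module is filtered by characters of the diagonal torus with exponents $1+\nu_i$, where $\nu_i\ge0$ and $\sum(1+\nu_i)=m$. A pair of such quotients survives in the torus coinvariants only if
\[
p^{a_i}-\sum_{\pi(l)=i}p^{a_l}+1+\nu_i\equiv0\pmod{q-1}\qquad(1\le i\le m').
\]
Regard $\pi$ as a tree with root $m'+1$, and let $c\ge1$ be the number of children of the root. Sum these congruences over the branch that hangs from such a child $i$. This gives $p^{a_i}+\sum_{\text{branch}}(1+\nu_l)\equiv0$, so $\sum_{\text{branch}}(1+\nu_l)\ge q-1-q/p$. Hence $m\ge c(q-1-q/p)$, and $c\le p-2$. The module above has exactly $c$ tensor factors that are twists of $\bar W^*$. This proves (2).

(1) By Lemma \ref{lem:omega}, it suffices to show that the terms \eqref{eq:rec} with $m'<m$ vanish. By (2), it suffices to show that $\Phi_{K'}(\dt^{-1}\otimes Z)=0$ when $Z$ is a composition factor of $(\bar K'\otimes_{\F_p}\F)^{\otimes c}$ and $1\le c\le p-2$.

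Choose a line $L\subset K'$ and a complement to it. For $t\in\F_p^\times$, let $\delta(t)$ scale $L$ by a lift of $t$ and fix the complement. Then $Z=\bigoplus_{i=0}^cZ_i$, where $\delta(t)$ acts on $Z_i$ by $t^i$; these characters are distinct. For $g\in U_L$ we have $(g-1)Z_i\subset\bigoplus_{j>i}Z_j$, since this holds in the tensor power. Take $i$ maximal with $Z_i\ne0$. Then $i\ge1$. For otherwise $\delta(t)$ and all its conjugates would act trivially on $Z$, whereas the scalar $t$ acts by $t^c$.

The subspace $Z_i$ is fixed by $U_L$ and generates $Z$. So $\Phi_{K'}(\dt^{-1}\otimes Z)$ is a quotient of $\Sigma(W\oplus K',K')_{U_L}\otimes\dt^{-1}\otimes Z_i$. By Lemma \ref{lem:shear}, $\delta(t)$ acts on the latter by $t\cdot t^{-1}\cdot t^i$. This character is non-trivial, so the quotient is zero.
\end{proof}

Put $D_n=(S(A^n)\otimes\dt^{-1})_{G_n}$.

\begin{thm}\label{thm:dim}
If $1\le n\le(p-2)N$, then $\dim D_n\le1$.
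\end{thm}

\begin{proof}
We have $(p-2)N\le(p-1)(q-1-q/p)$. So, by Lemmas \ref{lem:sph}(2) and \ref{lem:M}(1), $D_n$ is filtered by quotients of
\[
\big(\St(W)\otimes\dt^{-1}\otimes\Gamma^m(\bar W^*)\big)_{\GL(W)},\qquad w+m=n,\quad w\ge1 .
\]
The term with $w=1$ has dimension at most one. Let $w\ge2$. We must show that every equivariant map $\nu:\St(W)\to\dt\otimes\mathrm{Sym}^m(\bar W)$ is zero.

Choose a basis $e_1,\dots,e_w$ of $W$. For lines $\ell,\ell'$ that together span $\an{e_1,e_2}$, let $\nu(\ell,\ell')$ be the value of $\nu$ on the apartment $[\ell,\ell',e_3,\dots,e_w]$. By equivariance it depends only on the reductions of $\ell$ and $\ell'$. Setting $\nu(\ell,\ell)=0$, we get a function on $\mathbb P^1(\F)^2$ with $\nu(\ell,\ell'')=\nu(\ell,\ell')+\nu(\ell',\ell'')$. Put $h(\ell')=\sum_\ell\nu(\ell,\ell')$. Since $q+1=1$ in $\F$, we have $\nu(\ell',\ell'')=h(\ell'')-h(\ell')$.

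The polynomial $h(\an{e_1})$ is invariant under the upper triangular subgroup of $\GL_2(\F)$, for the action twisted by $\dt$. The diagonal matrices force it to be divisible by $(e_1e_2)^{q-2}$. The unipotent matrices then force it to be divisible by $e_1^{q-2}\prod_{a\in\F}(e_2+ae_1)^{q-2}$. Since $m<(q+1)(q-2)$, it is zero. By equivariance $h=0$, so $\nu$ vanishes on apartments.
\end{proof}

\section{The functionals $u_k$}

Let $\mathrm B(V)$ be the complex that has in degree $i$ the ordered decompositions of $V$ into $i$ non-zero summands, with differential $\sum(-1)^jd_j$. It is the augmented chain complex of $X(V)$ shifted by two, so its homology is $S(V)$ in degree $n$. It is also the bar construction of the constant functor $\Z$, which is a commutative algebra for the convolution product given by $\oplus$. Thus $S$, with $S(0)=\Z$, is a commutative Hopf algebra. The product shuffles lines, and the coproduct cuts a chamber in two. Put
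\[
\cH=\bigoplus_{n,t\ge0}H_t(G_n;S(A^n)\otimes\dt^{-1}).
\]
The action of the centre shows that only ranks $n=kN$ occur; we call $k$ the \emph{weight}. These ranks are even if $p$ is odd, so no signs arise from the rank or from $\dt$. By Shapiro's lemma and the K\"unneth formula, $\cH$ is a connected Hopf algebra over $\F$, graded commutative with respect to $t$. It contains $D=\bigoplus D_n$ as the sub-Hopf algebra $t=0$.

A functional on $D_n$ is an equivariant map $S(V)\to\det\bar V$. Functionals are multiplied by means of the coproduct. We now construct some by taking traces. The construction was suggested by the extension of $\bigwedge^p$ by the Frobenius twist that is studied in \cite{Pe}.

Let $E=\bar V^*$. For a chamber $c$ of $X(V)$, choose generators $e_i$ of the $\bar L_i$, with dual basis $x_i$. For $y\in E$, let $y^j$ be the component of $y$ in $\an{x_{j+1},\dots,x_n}$. In the completed tensor algebra of $E$, put $[y]=\sum_{i\ge0}y^{\otimes i}$ and
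\[
\mu(c,y)=(e_1\wedge\dots\wedge e_n)\otimes[y^0]\,x_1\,[y^1]\,x_2\cdots x_n\,[y^n].
\]
The part of degree $k$ in $y$ is the value at $y^{\otimes k}$ of a linear map
\[
\mu_k(c):\Gamma^kE\to\det\bar V\otimes E^{\otimes(n+k)} .
\]
Identities between such maps may be checked on the elements $y^{\otimes k}$, after extending scalars to an infinite field. We suppress the factor $\det\bar V$ from now on.

\begin{lem}
If $z\in S(V)$, then $\mu_k(z)$ takes values in $\Gamma^{n+k}E$.
\end{lem}

\begin{proof}
Wedge two adjacent slots. The terms containing $y^j\wedge y^j$ vanish. The terms containing $y^{j-1}\wedge x_j$ cancel those containing $x_j\wedge y^j$, because $y^{j-1}-y^j$ is a multiple of $x_j$. The terms containing $x_j\wedge x_{j+1}$ depend only on $d_jc$, so they sum to zero on a cycle.
\end{proof}

Let $v:\Gamma^{kq}E\to\Gamma^kE$ be dual to the $q$-th power map on $\mathrm{Sym}(E^*)$. It is $\F$-linear and $\GL(E)$-equivariant, and it is a map of coalgebras. For $n=kN$ we have $n+k=kq$, so we may define a functional on $D_n$ by
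\[
u_k(z)=\mathrm{trace}\big(v\circ\mu_k(z):\Gamma^kE\to\Gamma^kE\big).
\]
Put $u=u_1$.

\begin{lem}\label{lem:prod}
For $k\ge2$ we have $u_{k-1}u=k\,u_k$. Hence $u^p=0$.
\end{lem}

\begin{proof}
Let $\Delta:\Gamma^kE\to\Gamma^{k-1}E\otimes E$ be the inclusion, and let $\psi$ be the shuffle product in the other direction. Since $\psi\Delta=k$, the element $k\,u_k(z)$ is the trace of $\Delta\,v\,\mu_k(z)\,\psi$ on $\Gamma^{k-1}E\otimes E$. Here $\Delta v$ is obtained by cutting off the last $q$ slots and then applying $v\otimes v$.

Group the terms of $\mu(z,y)$ by the number $b\le q$ of the $x_i$ that lie in the last $q$ slots. Cut $z$ before its last $b$ lines. This gives a sum of terms $z'\otimes z''\in S(V_1)\otimes S(V_2)$, with $V_2$ of rank $b$. Write $E=E_1\oplus E_2$ and $y=y'+y''$ accordingly. The contribution of $z'\otimes z''$ to the cut tensor is
\[
\big(\mu(z',y')\cdot[y'']\big)\otimes\mu_{q-b}(z'',y''),
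\]
where the dot is the shuffle product. Both factors are symmetric, so $v\otimes v$ can be applied to each contribution separately.

The resulting endomorphism of $\Gamma^{k-1}E\otimes E$ has image in $\Gamma^{k-1}E\otimes E_2$. It sends tensors of degree $\beta$ in $E_2$ to tensors of degree $(\beta+b)/q$. So only the degrees $\beta\ge1$ with $b=(q-1)\beta$ contribute to its trace. As $b\le q$ and $q\ge3$, this forces $\beta=1$ and $b=N$. The corresponding diagonal block is the endomorphism $v\mu_{k-1}(z')\otimes v\mu_1(z'')$ of $\Gamma^{k-1}E_1\otimes E_2$, whose trace is $u_{k-1}(z')u(z'')$. This proves the formula, and it follows that $u^p=p!\,u_p=0$.
\end{proof}

\begin{lem}\label{lem:nonzero}
The functional $u$ is non-zero.
\end{lem}

\begin{proof}
Let $n=N$, and let $K$ be the kernel of a surjection $\phi:V\to A$. Then $S(V,K)\subset S(V)$, and we may take $x_n=\bar\phi$ in every chamber of $X(V,K)$. By Lemma \ref{lem:omega} there is a $z\in S(V,K)\otimes\F$ with $\mu_0(z)=\omega(z)\otimes\bar\phi=\bar\phi^{\otimes n}$.

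Since $y^n=0$, the last slot of the symmetric tensor $\mu_1(z)(y)$ is $\bar\phi$. So $\mu_1(z)(y)=\alpha(y)\bar\phi^{\otimes q}$ for a linear form $\alpha$. As $v(\bar\phi^{\otimes q})=\bar\phi$, we get $u(z)=\alpha(\bar\phi)$. For $y=\bar\phi$ we have $y^j=\bar\phi$ for all $j<n$. Hence $\alpha(\bar\phi)=n=-1$.
\end{proof}

Fix $x\in D_N$ with $u(x)=1$. It is primitive, since it has the lowest positive weight. Therefore $u^k(x^k)=k!$. By Theorem \ref{thm:dim},
\begin{equation}\label{eq:low}
D_{kN}=\F\,x^k\qquad\text{for }1\le k\le p-2 .
\end{equation}

\section{The spectral sequence}

For $V\ne0$, let $\Omega^\ell(V)=\bigoplus S(V_1)\otimes\dots\otimes S(V_\ell)$, the sum being over the ordered decompositions of $V$ into $\ell$ non-zero summands. With the cobar differential, the sequence
\[
0\to\Omega^1(V)\to\dots\to\Omega^n(V)\to\Z\to0
\]
is exact. To see this, replace each $S(V_i)$ by the quasi-isomorphic complex $\mathrm B(V_i)$. A basis of the result consists of ordered decompositions of $V$ with some of their gaps marked. After filtering by the number of summands, every decomposition except the trivial one contributes an acyclic complex.

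For each $n\ge1$ we thus have a spectral sequence
\[
E^2_{\ell,t}=\mathrm{Cotor}^{\ell}_{\cH}(\F,\F)_{n,t}\Longrightarrow H_{n-\ell+t}(G_n;\dt^{-1}),
\]
whose $E^1$-page is the cobar complex of $\cH$. The differential $d^i$ has bidegree $(i,i-1)$ in $(\ell,t)$. Call $\ell-t$ the \emph{defect}. Every differential raises it by one.

\begin{lem}\label{lem:E2}
A non-zero element of $E^2$ of defect $e\ge1$ has weight at least $\kappa(e)$.
\end{lem}

\begin{proof}
If $p=2$, the weight is at least $\ell\ge e=\kappa(e)$.

Let $p$ be odd. We use the standard argument of Milnor and Moore \cite{MM}. Filter $\cH$ by the powers of its augmentation ideal $I$. The filtration is finite in each weight, so it suffices to prove the bound for $\mathrm{gr}\,\cH$. This Hopf algebra is generated by the primitive elements $I/I^2$. Choose a homogeneous basis of the space spanned by $I/I^2$ and by the iterated $p$-th powers of its elements with $t$ even. For each basis element $y$, take the coalgebra $\F[y]/(y^p)$ if $t$ is even and $\F[y]/(y^2)$ if $t$ is odd, with $y$ primitive. Multiplication maps the tensor product of these coalgebras onto $\mathrm{gr}\,\cH$. This coalgebra map is injective on primitives, so it is an isomorphism.

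Hence $\mathrm{Cotor}$ is a tensor product, with one factor for each $y$. Suppose that $y$ has weight $k$ and degree $t$. If $t$ is odd, its factor is polynomial on a generator of defect $1-t$. If $t$ is even, its factor has an exterior generator of weight $k$ and defect $1-t$, and a polynomial generator of weight $pk$ and defect $2-pt$. So generators of positive defect arise only for $t=0$. By \eqref{eq:low}, exactly one $y$ with $t=0$ has weight $1$, and all the others have weight at least $p-1$.

Consider a monomial with $a$ exterior and $b$ polynomial factors of positive defect. Its defect is at most $a+2b$. If $a\ge1$, its exterior factors have total weight at least $1+(a-1)(p-1)\ge\kappa(a)$. In all cases its weight is at least $\kappa(a)+pb=\kappa(a+2b)$, and $\kappa$ is increasing.
\end{proof}

\begin{thm}\label{thm:twisted}
Let $e\ge1$. If $1\le n<N\kappa(e)$, then $H_d(G_n;\dt^{-1})=0$ for $d\le n-e$. If $n=N\kappa(e)$, then $H_{n-e}(G_n;\dt^{-1})\ne0$.
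\end{thm}

\begin{proof}
The first statement follows from Lemma \ref{lem:E2}. For the second, the row $t=0$ of $E^2$ is $\mathrm{Cotor}_D(\F,\F)$. It contains the classes of the cobar cocycles
\[
\alpha=[x],\qquad \beta=\sum_{i=1}^{p-1}\Big[\frac{x^i}{i!}\,\Big|\,\frac{x^{p-i}}{(p-i)!}\Big].
\]
By Lemma \ref{lem:prod}, the powers of $u$ define a coalgebra map from $D$ to the dual of $\F[u]/(u^p)$. For $i<p$ it sends $x^i/i!$ to the basis element dual to $u^i$. So $\alpha$ and $\beta$ map to the standard generators of $\mathrm{Ext}_{\F[u]/(u^p)}(\F,\F)$ in degrees $1$ and $2$.

Write $e=\varepsilon+2i$ with $\varepsilon\in\{0,1\}$. It follows that $\alpha^\varepsilon\beta^i\ne0$ in $E^2$. This class has defect $e$ and weight $\kappa(e)$. It is not hit by any differential, because it lies in the row $t=0$. It supports no differential, by Lemma \ref{lem:E2}, because $\kappa(e+1)>\kappa(e)$.
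\end{proof}

Let $\fm_\pm$ be the kernel of $\Lambda\to\F$, $\an a\mapsto\bar a^{\pm1}$. Then $R(n)\otimes^L_\Lambda\Lambda/\fm_-$ computes $H_*(G_n;\dt^{-1})$.

\begin{cor}\label{cor:vanish}
If $e\ge1$ and $2\le n<N\kappa(e)$, then $H_d(\SL_n,\SL_{n-1})=0$ for $d\le n-e$.
\end{cor}

\begin{proof}
The ring $A$ is a filtered union of Noetherian local subrings with residue field $\F$, so we may assume that $A$ is Noetherian. Let $\mathfrak a\subset\Lambda$ be generated by the elements $\an a^{n(n-1)}-1$. The ring $\Lambda/(J_\pm+\mathfrak a)$ is a quotient of $A$. Each of its quotient domains is local with finitely many units, and hence is finite. So this ring is Artinian, and a power of $\fm_\pm$ lies in $J_\pm+\mathfrak a$.

For $d<n$, the module $H_d(\tilde R(n))$ is $J$-torsion by Theorem \ref{thm:torsion}, and it is annihilated by $\mathfrak a^2$ by \eqref{eq:centre}. It is therefore annihilated by a power of $\fm_+\fm_-$. By duality it suffices to consider its localization at $\fm=\fm_-$.

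Suppose that the lowest non-zero homology module $M$ of $\tilde R(n)_\fm$ lies in a degree $d\le n-e$. Since $\fm$ acts nilpotently on $M$,
\[
H_d(G_n,G_{n-1};\dt^{-1})\cong M/\fm M\ne0 .
\]
But $H_d(G_n;\dt^{-1})$ and $H_{d-1}(G_{n-1};\dt^{-1})$ both vanish by Theorem \ref{thm:twisted}. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:sharp}
If $e\ge1$ and $n=N\kappa(e)$, then $f_{n-1,n-e}$ is not surjective and $f_{n,n-e}$ is not injective.
\end{cor}

\begin{proof}
Let $\fm=\fm_-$. Since $N\ge2$ does not divide $n\pm1$, the complexes $R(n\pm1)_\fm$ are acyclic by \eqref{eq:centre}. Thus $R(n)_\fm\simeq\tilde R(n)_\fm$. This complex is $(n-e)$-connective, by Corollary \ref{cor:vanish} applied to $e+1$. Hence
\[
H_{n-e}(\SL_n(A),\Z)\otimes_\Lambda\Lambda/\fm\cong H_{n-e}(G_n;\dt^{-1}),
\]
which is non-zero by Theorem \ref{thm:twisted}. So, after localization at $\fm$, the homology in degree $n-e$ is non-zero for $\SL_n(A)$ and zero for $\SL_{n\pm1}(A)$.
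\end{proof}

\begin{thebibliography}{99}
\bibitem{BNP} C. Bendel, D. Nakano, C. Pillen, \emph{On the vanishing ranges for the cohomology of finite groups of Lie type}, arXiv:0906.0026.
\bibitem{BMS} C. Bernard, J. Miller, R. Sroka, \emph{Partial bases and homological stability of $\GL_n(R)$ revisited}, preprint, 2024.
\bibitem{Bj} A. Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in Matroid Applications, Cambridge Univ. Press, 1992.
\bibitem{Ch} R. Charney, \emph{Homology stability for $\GL_n$ of a Dedekind domain}, Invent. Math. 56 (1980).
\bibitem{CP} T. Church, A. Putman, \emph{The codimension-one cohomology of $\SL_n\Z$}, Geom. Topol. 21 (2017).
\bibitem{GKRW} S. Galatius, A. Kupers, O. Randal-Williams, \emph{$E_\infty$-cells and general linear groups of finite fields}, arXiv:1810.11931.
\bibitem{HT} K. Hutchinson, L. Tao, \emph{Homology stability for the special linear group of a field and Milnor--Witt $K$-theory}, Doc. Math., Extra Volume Suslin (2010); arXiv:0811.2110.
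\bibitem{vdK} W. van der Kallen, \emph{Homology stability for linear groups}, Invent. Math. 60 (1980).
\bibitem{MM} J. Milnor, J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).
\bibitem{MvdK} B. Mirzaii, W. van der Kallen, \emph{Homology stability for unitary groups}, Doc. Math. 7 (2002).
\bibitem{NS} Yu. Nesterenko, A. Suslin, \emph{Homology of the general linear group over a local ring, and Milnor's $K$-theory}, Math. USSR-Izv. 34 (1990).
\bibitem{Pa} M. Palmer, \emph{Homological stability for oriented configuration spaces}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem{Pe} A. Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator}, preprint, 2023.
\bibitem{Q} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978).
\bibitem{RW} O. Randal-Williams, \emph{A chromatic approach to homological stability}, preprint, 2025.
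\bibitem{Sah} C.-H. Sah, \emph{Homology of classical Lie groups made discrete, III}, J. Pure Appl. Algebra 56 (1989).
\bibitem{Sca} M. Scalamandre, \emph{A Solomon--Tits theorem for rings}, preprint, 2023.
\bibitem{Sch} M. Schlichting, \emph{Euler class groups and the homology of elementary and special linear groups}, Adv. Math. 320 (2017); arXiv:1502.05424.
\bibitem{SW} D. Sprehn, N. Wahl, \emph{Homological stability for classical groups}, Trans. Amer. Math. Soc. 373 (2020).
\bibitem{Su} A. Suslin, \emph{Homology of $\GL_n$, characteristic classes and Milnor $K$-theory}, Lecture Notes in Math. 1046, Springer, 1984.
\bibitem{W} K. Wang, \emph{Periodic families in the homology of $\GL_n(\F_2)$}, arXiv:2601.12431.
\end{thebibliography}

\end{document}
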